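\documentclass[11pt]{article}
\usepackage{times}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Odd Spindles Beyond Series-Parallel Networks:\\
Cut-Sufficiency for Planar Multiflows with Cofacial Demands}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A supply graph $G$ and a demand graph $H$ form a \emph{cut-sufficient} pair if the cut condition guarantees a feasible multiflow, whatever the capacities and demands. Chakrabarti, Fleischer and Weibel proved that for series-parallel $G$, the pair is cut-sufficient exactly when it has no \emph{odd spindle} as a minor.

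We prove the same characterization under the weaker hypothesis that $G+f$ is planar for each single demand $f$. The embedding may depend on $f$. This hypothesis holds for all series-parallel pairs, and for all plane supply graphs in which each demand joins two vertices of a face. Our theorem therefore contains the series-parallel characterization, as well as the fractional forms of the Okamura--Seymour theorem, Okamura's two-face theorem, and Seymour's theorem for planar $G+H$. It becomes false if even one demand is exempted from the hypothesis.

The proof rests on properties of shortest paths in minimal pairs that are not cut-sufficient. Several of these hold for every planar supply graph.
\end{abstract}

\section{Introduction}\label{sec:intro}

Which networks can carry every set of demands that their cuts allow? With one commodity, all of them can, by the max-flow min-cut theorem. With several commodities, the answer depends on the shape of the network and on where the demands lie in it.

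For planar networks there are two kinds of exact answers. The classical theorems give sufficient conditions: the demands lie on one face, or on two faces, or can all be drawn without crossings. For series-parallel networks there is a necessary and sufficient condition, namely the absence of one family of minors, the odd spindles. In all of these settings, any \emph{one} demand can be added to the network without destroying planarity. We show that this shared property is enough to make the odd spindles the only obstructions.

\subsection{Basic Definitions and Background}

A \emph{pair} $(G,H)$ consists of an undirected supply graph $G=(V,E)$ and a demand graph $H=(V,F)$, whose edges are called \emph{demands}. An \emph{instance} adds capacities $c\in\mathbb R_+^E$ and demand values $D\in\mathbb R_+^F$. It is \emph{routable} if we can send $D_f$ units of fractional flow between the ends of each $f\in F$, with total flow at most $c_e$ on each $e\in E$. For $S\subseteq V$, let $\delta_G(S)$ and $\delta_H(S)$ be the sets of edges of the two graphs that leave $S$. The \emph{cut condition} asks that the surplus $\sigma(S)=c(\delta_G(S))-D(\delta_H(S))$ be nonnegative for all $S$. The pair is \emph{cut-sufficient} if every instance on it that meets the cut condition is routable.

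A \emph{minor} of a pair is obtained by deleting demands and by deleting or contracting supply edges. Loops and isolated vertices are discarded. For $p\ge3$, the \emph{$p$-spindle} has supply graph $K_{2,p}$, one demand between the two \emph{hubs} of degree $p$, and a cycle of demands through the other $p$ vertices. It is \emph{odd} if $p$ is odd.

Chakrabarti, Fleischer and Weibel~\cite{CFW} proved that a pair with $G$ series-parallel is cut-sufficient if and only if it has no odd spindle minor. This had been conjectured by Chekuri, Shepherd and Weibel~\cite{CSW}. For planar $G$ one more obstruction is known, the \emph{bad-$K_4$-pair}. Its supply graph is $K_{3,3}-u_3v_3$, with sides $\{u_1,u_2,u_3\}$ and $\{v_1,v_2,v_3\}$, and its demands are $u_1u_2$, $v_1v_2$ and $u_3v_3$. It is conjectured in~\cite{CFW} that there are no further planar obstructions.

\subsection{Our Contributions}

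\begin{definition}
A pair $(G,H)$ with $G$ planar is \emph{cofacial} if $G+f$ is planar for every demand $f$.
\end{definition}

Thus the ends of each demand share a face in some embedding of $G$. Different demands may need different embeddings.

\begin{theorem}[Cofacial Routing Theorem]\label{thm:main}
A cofacial pair is cut-sufficient if and only if it has no odd spindle minor.
\end{theorem}

Both $K_5$ and $K_{3,3}$ keep a $K_4$ minor after the loss of any one edge. Hence every pair with series-parallel $G$ is cofacial, and Theorem~\ref{thm:main} contains the characterization of~\cite{CFW}. Unlike that result, it allows any planar supply graph.

It also implies that $(G,H)$ is cut-sufficient when $G+H$ is planar~\cite{SeyOdd}, and when $G$ is a plane graph with one face~\cite{OS}, or two faces~\cite{Oka}, such that each demand has both ends on one of them. Indeed, these properties pass to minors, and a spindle has none of them: its graph $G+H$ has a $K_5$ minor, and its cycle of demands needs $p\geq3$ faces. Our proof does not use any of these four theorems.

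The hypothesis cannot be waived for even one demand, since $u_3v_3$ is the only demand of the bad-$K_4$-pair that violates it. Theorem~\ref{thm:main} proves the planar conjecture of~\cite{CFW} for cofacial pairs. We do not settle the conjecture for the other planar pairs, and we do not extend the integrality theorem of~\cite{CFW}.

The proof studies a minimal pair that is not cut-sufficient. In Section~\ref{sec:lp} we obtain edge lengths from LP duality, and show that no face is longer than twice the distance between the ends of any demand. In a cofacial pair, this forces both ways around the face of a demand to be shortest paths. In Section~\ref{sec:main} we use these paths to find a vertex of degree two, and to build an odd spindle around it.

\subsection{Other Related Work}

Instances with demands on faces of a fixed embedding have mostly been studied through the flow-cut gap. Naves and Weibel~\cite{NW} gave a logarithmic bound, and Kumar~\cite{Kum} a constant one. A recent preprint~\cite{OAI} gives a constant bound for all planar graphs. Such bounds do not say when the gap is one. Chekuri, Naves, Poremba and Shepherd~\cite{CNPS} study uncrossed flows in a subclass of these instances, and point out that it contains the odd spindles. Poremba and Shepherd~\cite{PS} recently gave a new cut-sufficient planar family, built from single-source patches; it is incomparable with ours. Guenin's theorem~\cite{Gue} gives cut-sufficiency when $G+H$, signed by its demands, has no odd-$K_5$ minor. That condition is not necessary, even when $G$ is a cycle.

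Several of our tools adapt earlier ideas. The duality between flows and cut packings is used as in~\cite{CFW}. Cuts that cross each shortest path at most once are a standard device for packing cuts~\cite{SchDist}. Deleting one element at a time from an extreme point is the method of Lehman's theorem, as presented in~\cite{SeyLeh}. Lowering one capacity by two, and exchanging parts of two cuts, come from the proofs of Guenin's theorem by Geelen and Guenin~\cite{GG} and by Schrijver~\cite{SchShort}. Those proofs contract demand edges, which we may not do.

\section{Definitions and Preliminaries}\label{sec:prelim}

\subsection{Cuts and Paths}

A \emph{cut} is a nonempty proper subset $S$ of $V$. We write $\delta(S)$ for $\delta_G(S)$. For a subgraph $W$ of $G$, let $n_S(W)$ be the number of its edges in $\delta(S)$; we say that $S$ \emph{crosses} $W$ that many times. A vertex set is \emph{connected} if it induces a connected subgraph of $G$, and \emph{adjacent} always refers to supply edges. A cut is \emph{central} if it and its complement are connected. When $G$ is connected, every $\delta(S)$ is a disjoint union of sets $\delta(S')$ with $S'$ central, and it suffices to check the cut condition on central cuts~\cite[Theorem~70.4]{SchBook}.

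Let $\mathcal P$ be a multiset of paths, each joining the ends of a demand. The \emph{instance of $\mathcal P$} gives each edge a capacity equal to the number of paths that use it, and each demand a value equal to the number of paths that serve it. Its surplus is
\begin{equation}\label{eq:surplus}
\sigma(S)=\sum_{P\in\mathcal P}2\lfloor n_S(P)/2\rfloor .
\end{equation}

\subsection{Properties of Biconnected Plane Graphs}

We draw graphs on the sphere, regard faces as open sets, and write $\partial\Phi$ for the boundary of a face $\Phi$. We use the following standard facts about a biconnected plane graph~\cite{MT}.
\begin{itemize}
\item[(P1)] Each face is bounded by a cycle. The edges of a central cut form a cycle of the dual graph, so a central cut crosses each facial cycle twice or not at all.
\item[(P2)] If $v_1,v_2,v_3,v_4$ lie in this order on a facial cycle, then every $v_1$--$v_3$ path meets every $v_2$--$v_4$ path.
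\item[(P3)] If the graph is $3$-connected, its facial cycles are chordless and are the same in every embedding.
\end{itemize}

The next lemma is familiar from the theory of bipolar orientations.

\begin{lemma}\label{lem:bipolar}
In an acyclic plane digraph with exactly one source and one sink, the boundary of each face consists of two directed paths with the same first and last vertex.
\end{lemma}
\begin{proof}
Let there be $n$ vertices, $m\geq 1$ edges and $q$ faces. Call a corner \emph{mixed} if one of its edges enters its vertex and the other leaves it. Each vertex other than the source and sink has at least two mixed corners. By acyclicity, each face has at least two unmixed corners. There are $2m=2(n-2)+2q$ corners in all, so each face has exactly two unmixed corners.
\end{proof}

Say that a subgraph $Q$ \emph{shields} a subgraph $U$ from a vertex $y$ if every connected set that contains $y$ and meets $U$ also meets $Q$. If $y$ lies in a face of $U$, then the boundary of that face shields $U$ from $y$.

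\begin{lemma}\label{lem:shield}
Let $G$ be a biconnected plane graph with positive edge lengths.
\begin{itemize}
\item[(a)] Let $U$ be the union of all shortest $u$--$v$ paths. The boundary of any face of $U$ is contained in the union of two of these paths.
\item[(b)] Let $e=xy$ lie on a face $\Phi$. Let $T$ be a nonempty set of vertices of $\partial\Phi$, each reached from $y$ by a shortest path that starts with $e$. Let $U$ be the union, over $s\in T$, of all shortest $x$--$s$ paths. Then one of these paths shields $U$ from $y$.
\end{itemize}
\end{lemma}
\begin{proof}
For (a), direct $U$ away from $u$, apply Lemma~\ref{lem:bipolar}, and extend both directed paths to $u$ and $v$.

For (b), direct $U$ away from $x$, and note that $y\notin U$. Place a new vertex $r$ in $\Phi$, with an edge into $r$ from each vertex of $T\cup\{x\}$. The resulting digraph has one source $x$ and one sink $r$. The edge $xr$ is next to $e$ around $x$, so it lies on the face that contains $y$. By Lemma~\ref{lem:bipolar}, this face is bounded by $xr$ and one directed $x$--$r$ path. Remove $r$ from that path.
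\end{proof}

\section{Minimal Pairs via LP Duality and Consequences}\label{sec:lp}

Call a pair \emph{minimal} if it is not cut-sufficient but all its proper minors are. Throughout this section, $(G,H)$ is minimal. Parallel edges can be merged, and a multiflow problem can be solved separately on each block of $G$. Hence $G$ and $H$ are simple and $G$ is biconnected.

\subsection{The Dual Length Function}

Let $M$ be the cone of vectors $(l,d)\in\mathbb R_+^E\times\mathbb R_+^F$ such that $d_f\le l(P)$ whenever the path $P$ joins the ends of $f$. A \emph{packing} for $(l,d)$ assigns weights $x_S\ge0$ to the central cuts so that
\[
\sum_{S:\,e\in\delta_G(S)}x_S\le l_e\quad(e\in E),\qquad
\sum_{S:\,f\in\delta_H(S)}x_S\ge d_f\quad(f\in F).
\]
By Farkas' lemma, an instance is routable if and only if $c\cdot l\ge D\cdot d$ for all $(l,d)\in M$. By Farkas' lemma again, a pair with connected supply graph is cut-sufficient if and only if every vector of its cone $M$ has a packing; see~\cite[Section~3]{CFW}.

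The vectors that have a packing form a convex cone. So we may fix a vector $(l,d)$ that has no packing and spans an extreme ray of $M$. All lengths and distances now refer to $l$. A \emph{geodesic} is a shortest path between the ends of a demand; it is an \emph{$f$-geodesic} if that demand is $f$. A cut is \emph{clean} if it crosses every geodesic at most once.

\begin{lemma}\label{lem:rigid}
\leavevmode
\begin{itemize}
\item[(a)] All lengths are positive, and $d_f$ is the distance between the ends of $f$.
\item[(b)] If $z\in\mathbb R^{E\cup F}$ satisfies $z(P)=z_f$ for every $f$ and every $f$-geodesic $P$, then $z$ is a multiple of $(l,d)$.
\item[(c)] No cut is clean.
\end{itemize}
\end{lemma}
\begin{proof}
If $l_e=0$ or $d_f=0$, then a packing in the minor obtained by contracting $e$ or deleting $f$ would give a packing for $(l,d)$. So the only tight constraints of $M$ have the form $d_f=l(P)$. As the ray is extreme, their solution space is one-dimensional, and every $f$ occurs in one of them. This gives (a) and (b).

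If $S$ were clean, then by (b) the vector $(l,d)$ would be a multiple of the incidence vector of $\delta_G(S)\cup\delta_H(S)$. Splitting $\delta(S)$ into central cuts would give a packing.
\end{proof}

Suppose we delete a demand, or delete an edge without changing the distance of any demand. By minimality, the restriction of $(l,d)$ has a packing $x$. For every surviving demand $f$ and surviving $f$-geodesic $P$,
\begin{equation}\label{eq:slack}
d_f\le\sum_{S:\,f\in\delta_H(S)}x_S\le\sum_Sx_S\,n_S(P)\le l(P)=d_f .
\end{equation}
So each cut of positive weight crosses $P$ at most once, and the packing constraint of each edge of $P$ is tight.

\begin{lemma}\label{lem:edge}
Every edge lies on a geodesic, and is the only shortest path between its ends.
\end{lemma}
\begin{proof}
Suppose $e$ fails either property. Deleting $e$ changes the distance of no demand, so by~\eqref{eq:slack} some cut $S$ crosses every geodesic that avoids $e$ at most once. In a geodesic that uses $e$, we can replace $e$ by another shortest path. This gives a geodesic that avoids $e$ and is crossed at least as often. Thus $S$ is clean, a contradiction.
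\end{proof}

\begin{observation}\label{obs:lower}
Let $\mathcal P$ be a multiset of geodesics, at least two of which use $e$. Suppose that each central cut $S$ with $e\in\delta(S)$ crosses some member of $\mathcal P$ more than once. Then the instance of $\mathcal P$, with $c_e$ lowered by two, meets the cut condition and is not routable.
\end{observation}
Indeed, the cut condition follows from~\eqref{eq:surplus}, while $c\cdot l=D\cdot d-2l_e$.

\begin{lemma}\label{lem:two}
Let $P,P'$ be geodesics through an edge $e$, possibly equal. Some central cut $S$ with $e\in\delta(S)$ crosses each of $P$, $P'$ and the geodesics that avoid $e$ at most once. In particular, every edge lies on at least three geodesics.
\end{lemma}
\begin{proof}
Otherwise Observation~\ref{obs:lower} applies to these paths and gives an instance with $c_e=0$. Then $(G-e,H)$ is not cut-sufficient, contrary to minimality. The last statement follows because $S$ is not clean.
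\end{proof}

\subsection{Implications of Planarity}

From now on, $G$ is planar.

\begin{lemma}\label{lem:foreign}
\leavevmode
\begin{itemize}
\item[(a)] Every edge lies on geodesics of two different demands.
\item[(b)] In any embedding, every edge of a face $\Phi$ lies on a geodesic whose ends are not both on $\partial\Phi$.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose $e=xy$ violates (a) or (b). Each geodesic through $e$ consists of $e$, a path starting at $x$, and a path starting at $y$. Let $U_x$ and $U_y$ be the unions of the paths of these two kinds. If (a) fails, Lemma~\ref{lem:shield}(a) gives two paths that together shield $U_x$ from $y$, and two that shield $U_y$ from $x$. We join them through $e$ into two geodesics $P,P'$. If (b) fails, Lemma~\ref{lem:shield}(b) gives one shielding path on each side. We extend these to geodesics $P,P'$ through $e$.

Take $S$ from Lemma~\ref{lem:two}, with $y\in S$. It crosses $P$ and $P'$ only at $e$. Both $S$ and its complement are connected, so by shielding, $S$ avoids $U_x$ and contains $U_y$. Thus $S$ is clean, a contradiction.
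\end{proof}

For each demand $g$, fix a packing $x^g$ in $(G,H-g)$. Let $\mathcal C_g$ be its set of cuts of positive weight, and let $U_g$ be the union of the $g$-geodesics. By~\eqref{eq:slack}, each $S\in\mathcal C_g$ crosses the geodesics of other demands at most once. Since $S$ is not clean, it crosses some $g$-geodesic more than once. By~\eqref{eq:slack} and Lemma~\ref{lem:foreign}(a), every subgraph $W$ of $G$ satisfies
\begin{equation}\label{eq:length}
l(W)=\sum_{S\in\mathcal C_g}x^g_S\,n_S(W).
\end{equation}

\begin{lemma}\label{lem:face}
Let $g$ be a demand and $\Phi$ a face of any embedding of $G$. Let $\Lambda$ be the face of $U_g$ that contains $\Phi$, and let $R,R'$ be $g$-geodesics that cover $\partial\Lambda$. Then
\[
n_S(\partial\Phi)\le n_S(R)+n_S(R')\qquad\text{for all }S\in\mathcal C_g .
\]
Hence $l(\partial\Phi)\le2d_g$. If $l(\partial\Phi)=2d_g$, then all the displayed inequalities are equalities.
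\end{lemma}
\begin{proof}
The paths $R,R'$ exist by Lemma~\ref{lem:shield}(a). By (P1) we may assume $n_S(\partial\Phi)=2$. If $S$ separates the ends of $g$, it crosses both paths. Otherwise, take $S$ to be the side that contains neither end. This side is connected and meets both $\partial\Phi$ and $U_g$, so it meets $\partial\Lambda$. It therefore crosses $R$ or $R'$ at least twice. The rest follows from~\eqref{eq:length}.
\end{proof}

If the ends of a demand $f$ lie on a face of some embedding, they divide its boundary into two paths, which we call \emph{facial arcs} of $f$.

\begin{corollary}\label{cor:arcs}
In a minimal cofacial pair, all demands have the same distance $\Delta$, and all facial arcs are geodesics.
\end{corollary}
\begin{proof}
If the ends of $f$ lie on $\Phi$, then $2d_f\le l(\partial\Phi)\le2d_g$ for every demand $g$.
\end{proof}

\section{Proof of the Cofacial Routing Theorem}\label{sec:main}

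Cut-sufficiency passes to minors, and odd spindles are not cut-sufficient~\cite{CSW,CFW}. This gives the ``only if'' direction of Theorem~\ref{thm:main}.

Minors of cofacial pairs are cofacial. For the ``if'' direction, it thus suffices to find an odd spindle minor in a minimal cofacial pair $(G,H)$. We fix such a pair and keep the notation of Section~\ref{sec:lp}. We show first that a vertex of degree two in $G$ yields the minor (Lemma~\ref{lem:spindle}), and then that such a vertex exists (Lemma~\ref{lem:degree}).

\subsection{A vertex of degree two creates an odd spindle minor}

\begin{lemma}\label{lem:spindle}
If $G$ has a vertex of degree two, then $(G,H)$ has an odd spindle minor.
\end{lemma}

Let $t$ be such a vertex, with edges $e=ta$ and $e'=tb$. The cut $\{t\}$ is not clean, so some geodesic $P_0$ uses both edges. Its demand will join the hubs of the spindle. We find the odd cycle by comparing two cuts that are almost clean.

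Call a geodesic \emph{special} if it ends at $t$ and uses $e$. Let $\mathcal S$ be the family of central cuts that contain $t$ but not $a$, and cross every non-special geodesic at most once. Each $S\in\mathcal S$ crosses $P_0$ only at $e$. Hence $b\in S$, and $S-t$ is connected.

\begin{claim}\label{clm:one}
The family $\mathcal S$ is nonempty. For each special geodesic $P$, some member of $\mathcal S$ crosses $P$ only at $e$.
\end{claim}
\begin{proof}
Let $\mathcal P$ consist of two copies of every non-special geodesic and $i$ copies of $P$, where $i=0$ for the first statement and $i=1$ for the second. If the statement fails, Observation~\ref{obs:lower} gives an unroutable instance that meets the cut condition. Suppose $k\ge2$ members of $\mathcal P$ pass through $t$, and $j$ members end at $t$ and use $e'$. Then $c_e=k+i-2$ and $c_{e'}=k+j$, and the total demand at $t$ is $i+j$.

By minimality, the instance becomes routable when $e'$ is contracted. Lift such a routing to $G$. A path needs $e'$ only if it uses $e$ or ends at $t$. So the flow on $e'$ is at most $(k+i-2)+(i+j)\le c_{e'}$, and the instance is routable after all.
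\end{proof}

List the demands at $t$ as $f_i=ts_i$. In an embedding where $t$ and $s_i$ share a face, one facial arc starts with $e$, and it is a geodesic. By Lemma~\ref{lem:shield}(b), some shortest $a$--$s_i$ path $P_i$ shields all shortest $a$--$s_i$ paths from $t$. No member of $\mathcal S$ is clean, so each one meets some $P_i$.

Choose a minimal set $I$ of indices such that each member of $\mathcal S$ meets some $P_i$ with $i\in I$. By Claim~\ref{clm:one}, $|I|\ge2$; say $1,2\in I$. For $i=1,2$, choose $S_i\in\mathcal S$ that meets $P_i$ and avoids $P_j$ for all $j\in I-i$.

Color the vertices of $S_1\setminus S_2$ \emph{red}, those of $S_2\setminus S_1$ \emph{blue}, those of $S_1\cap S_2$ \emph{black}, and the rest \emph{white}. Thus $a$ is white, and $t$ and $b$ are black. The path $P_1$ has only white and red vertices, and $P_2$ has only white and blue ones. A \emph{piece} is a component of the red vertices or a component of the blue vertices.

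A non-special geodesic crosses each of $S_1,S_2$ at most once. So it meets at most one piece, unless it has the following form:
\begin{equation}\label{eq:form}
\text{a red subpath; then an all-white, all-black or empty subpath; then a blue subpath.}
\end{equation}

\begin{claim}\label{clm:chain}
There are distinct pieces $w_0,\dots,w_m$, alternately red and blue, such that $w_0$ meets $P_1$, $w_m$ meets $P_2$, and consecutive pieces are joined by a demand.
\end{claim}
\begin{proof}
Let $K$ be the union of the pieces that can be reached from a piece meeting $P_1$ by a sequence of red--blue demands. Suppose $K$ avoids $P_2$. Let $S$ agree with $S_2$ on $K$ and with $S_1$ elsewhere.

On $P_1$, the set $S$ agrees with $S_2$. On $P_j$ for $j\in I-1$, it agrees with $S_1$. So $S$ avoids $P_i$ for all $i\in I$. By~\eqref{eq:form}, on each non-special geodesic $S$ agrees entirely with $S_1$ or entirely with $S_2$, and so crosses it at most once. Now take a central cut $S'\ni t$ with $e\in\delta(S')\subseteq\delta(S)$. It belongs to $\mathcal S$ and avoids every $P_i$ with $i\in I$, contrary to the choice of $I$.
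\end{proof}

We call $w_0,\dots,w_m$ the \emph{chain}. Note that $w_0$ is red and $w_m$ is blue.

\begin{observation}\label{obs:shortcut}
Let $i\in\{1,2\}$. A geodesic that does not end at $t$ cannot contain two white vertices of $P_i$ between which $P_i$ meets $S_i$.
\end{observation}
Otherwise we could reroute it along $P_i$ between these vertices, and obtain a non-special geodesic that $S_i$ crosses at least twice.

We now choose the hubs. Let $Z$ be the component of $(S_1\cap S_2)-t$ that contains $b$. For $i=1,2$, let $p_i$ be the first vertex of $P_i$, counted from $a$, that is joined to $Z$ by a path in $S_i-t$ with no other vertex on $P_i$. Let $Q_i$ be such a path, stopped just before it enters $Z$. Let $T_i$ be the subpath of $P_i$ from $p_i$ to $s_i$. Among the white vertices outside $T_1\cup T_2$, let $A$ be the component that contains $a$.

One end of $P_0$ lies in $Z$. By Observation~\ref{obs:shortcut}, the white part of $P_0$ avoids $T_1\cup T_2$, so the other end lies in $A$. Thus a demand joins $A$ to $Z$.

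A \emph{region} is a component of $G-A-Z$. A \emph{rim set} is a connected subset of a region that is adjacent to both $A$ and $Z$. For example, $\{t\}$ is a region and a rim set. Suppose we find disjoint rim sets such that the demands between them contain a closed walk of odd length. Then they contain an odd cycle, and we have an odd spindle minor. Let $Y_i$ be the region that contains $T_i$.

\begin{claim}\label{clm:rim}
Let $W$ be a set of blue vertices, possibly empty. Each component of $G-A-Z-W$ that has a red vertex is a rim set. The component that contains $T_1$ contains all red vertices of $P_1$. The same holds for $T_2$ and $P_2$ with red and blue exchanged.
\end{claim}
\begin{proof}
The set $S_1-t$ is connected, contains $Z$, and avoids $A\cup W$. The set $V\setminus S_2$ is connected, contains $A$, and avoids $Z\cup W$. Both contain all red vertices, which proves the first statement. For the second, follow a path in $S_1-t$ from a red vertex of $P_1$ until it reaches $Z$. Its last vertex on $P_1$ belongs to $T_1$, by the choice of $p_1$.
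\end{proof}

In particular, $w_0\subseteq Y_1$ and $w_m\subseteq Y_2$, and every region met by the chain is a rim set. Call a piece of the chain a \emph{door} if a piece next to it in the chain lies in a different region.

\begin{claim}\label{clm:door}
Every door is a rim set.
\end{claim}
\begin{proof}
Let $w,w'$ be consecutive pieces of the chain in different regions. Take a demand between them, and its two facial arcs on some face. By Corollary~\ref{cor:arcs}, both arcs have the form~\eqref{eq:form}. Each meets $A\cup Z$. They cannot both meet $A$, by (P2), because their ends are joined in the connected set $S_1\cup S_2$. Nor can they both meet $Z$, because their ends are joined in the connected set $V\setminus(S_1\cap S_2)$.

So the middle part of one arc lies in $Z$, and $w,w'$ are adjacent to $Z$. The middle part $J$ of the other arc is white and meets $A$. It remains to show that $J$ avoids $T_1\cup T_2$, for then $J\subseteq A$.

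Suppose, by symmetry, that $J$ meets $T_1$. By Observation~\ref{obs:shortcut}, it avoids $P_1-T_1$. One of the two pieces, say $w'$, lies outside $Y_1$, and so avoids $P_1\cup Q_1$. Follow $J$ from $w'$ until just before it meets $T_1$. This subpath contains a vertex of $A$. From that vertex, follow a path in $A$ towards $a$ until just before it meets $P_1-T_1$. Let $B$ be the union of $w'$ and these two paths. The six sets
\[
\{t\},\quad Q_1,\quad B\qquad\text{and}\qquad P_1-T_1,\quad T_1-p_1,\quad Z
\]
are disjoint and connected. In $G+f_1$, each of the first three has an edge to each of the last three. This is a $K_{3,3}$ minor of a planar graph, a contradiction.
\end{proof}

\begin{claim}\label{clm:three}
No region contains three disjoint rim sets, each joined by a demand to another region that is a rim set. In particular, a region has at most two doors.
\end{claim}
\begin{proof}
Otherwise, grow the three sets into a partition of the region into connected sets $B_1,B_2,B_3$. One of them, say $B_2$, is adjacent to the other two. Let the demand $f$ join $B_2$ to another region $Y$ that is a rim set. Then $A,Z,B_2$ and $B_1,B_3,Y$ form a $K_{3,3}$ minor of $G+f$.
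\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:spindle}]
In the partitions below, each piece of the chain is treated as a single vertex. Consider a region other than $Y_1,Y_2$ that the chain meets. If its doors have the same color, make the whole region one \emph{part} of that color. Otherwise, split it into a connected red part containing its red door and a connected blue part containing its blue door. All these parts are rim sets. We distinguish three cases.

\medskip\noindent\textsc{Case 1:} $Y_1\ne Y_2$.
If $Y_1$ has no blue door, make it one red part. Otherwise, remove its blue doors, and let $C_1$ be the component that contains $T_1$. By Claim~\ref{clm:rim}, $C_1$ is a rim set containing $w_0$, and $f_1$ joins it to $\{t\}$. By Claim~\ref{clm:three}, $Y_1$ has only one blue door, and any red door of $Y_1$ lies in $C_1$. So we may take $C_1$ as a red part and the connected set $Y_1-C_1$ as a blue part. Treat $Y_2$ symmetrically.

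Every door now lies in a part of its own color, and two parts of one region have different colors. So the color changes each time the chain moves to a different part. The chain starts in the red part containing $s_1$ and ends in the blue part containing $s_2$. Hence it makes an odd number of moves. With $f_1$ and $f_2$, these form an odd closed walk through $\{t\}$.

\medskip\noindent\textsc{Case 2:} $Y_1=Y_2$, and the chain leaves this region.
It leaves through one door and returns through another, and these are the only doors of $Y_1$. If both were blue, then they and the set $C_1$ defined as above would contradict Claim~\ref{clm:three}. Symmetrically, they are not both red. So the first and last parts that the chain visits between these doors have different colors. Together with the rim set $Y_1$, this section of the chain gives an odd closed walk.

\medskip\noindent\textsc{Case 3:} The chain lies in one region.
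We find a $3$-spindle, using a smaller hub in place of $A$. Let $V_i$ be the subpath of $P_i$ from its first vertex in $S_i$ to $s_i$. If $V_2$ met $P_1$, we could follow $P_2$ and then $P_1$ to get a shortest $a$--$s_1$ path that meets $S_2$. By shielding, $S_2$ would meet $P_1$, which is false. So $V_2$ avoids $P_1$, and likewise $V_1$ avoids $P_2$. Let $A_0$ be the union of $P_1-V_1$, $P_2-V_2$ and the white part of $P_0$. By Observation~\ref{obs:shortcut}, $A_0$ is a connected subset of $A$ that avoids $V_1\cup V_2$.

In $G-A_0-t$, contract $Z$, $V_1\cup w_0$, $V_2\cup w_m$ and the other pieces of the chain. We claim that $V_1$ and $V_2$ have paths to $Z$ that meet only in $Z$. If not, by Menger's theorem some vertex $y\ne Z$ lies on all paths from $V_1$ or $V_2$ to $Z$. There are such paths inside $S_1-t$ and inside $S_2-t$, so $y$ is a black vertex outside $Z$.

Take a facial arc of $f_1$ that starts with $e'$, and remove $t$ to get a $b$--$s_1$ path $L$. The arc is a non-special geodesic, so the black vertices of $L$ form an initial segment and lie in $Z$. Also, $L$ avoids $A_0$. For if $x\in L\cap A_0$, then $a,b,x,s_1$ lie in this order on the face, and the disjoint connected sets $A_0$ and $S_1\cup V_1$ contradict (P2). So $L$ joins $V_1$ to $Z$ and avoids $y$. This contradiction proves the claim.

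We thus have two disjoint connected sets, containing $V_1\cup w_0$ and $V_2\cup w_m$ respectively, each adjacent to $A_0$ and to $Z$. Grow them into a partition of the component of $G-A_0-Z$ that contains the chain. Some demand of the chain joins the two sets, and $f_1,f_2$ join them to $\{t\}$. With the demand of $P_0$ between $A_0$ and $Z$, this is a $3$-spindle minor.
\end{proof}

\subsection{Identifying a vertex of degree two}

\begin{lemma}\label{lem:degree}
The graph $G$ has a vertex of degree two.
\end{lemma}

Assume for the rest of this section that every vertex of $G$ has degree at least three. Call two $g$-geodesics $R,R'$ \emph{equivalent} if $n_S(R)=n_S(R')$ for all $S\in\mathcal C_g$. By~\eqref{eq:length}, this already follows if $n_S(R)\le n_S(R')$ for all $S\in\mathcal C_g$. Call $g$ \emph{two-sided} if, for some face that contains its ends, every $g$-geodesic is equivalent to one of the two facial arcs. We show that a two-sided demand determines all the lengths, and then find one by an extremal choice.

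\begin{claim}\label{clm:twosided}
If $g$ is two-sided, then $G$ and $H-g$ are bipartite, every geodesic has two edges, and every face is a $4$-cycle.
\end{claim}
\begin{proof}
Let $L,L'$ be the two arcs. For $S\in\mathcal C_g$, one of $n_S(L),n_S(L')$ is at least two, and their sum is at most two by (P1). So $(n_S(L),n_S(L'))$ is $(2,0)$ or $(0,2)$. By~\eqref{eq:length}, both values occur, say for $S$ and $S'$.

Put $z_g=2$. For every other edge of $G$ or $H$, let $z$ count how many of $S,S'$ separate its ends. By Lemma~\ref{lem:rigid}(b), $z$ is a positive multiple of $(l,d)$. By Corollary~\ref{cor:arcs}, $z_f=2$ for all demands $f$. So $S$ separates the ends of all demands but $g$, and $H-g$ is bipartite.

If $z_e=2$ for a supply edge $e$, then any geodesic through $e$ consists of $e$ alone. As $H$ is simple, this contradicts Lemma~\ref{lem:foreign}(a). Hence $z_e=1$ for all $e\in E$, and every geodesic has two edges. Moreover, $\delta(S)$ and $\delta(S')$ partition $E$. So $G$ is bipartite, and by (P1) each face has four edges.
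\end{proof}

Different demands may need different embeddings. The next claim confines this difficulty to one disc.

\begin{claim}\label{clm:disc}
There is an embedding of $G$ and an open disc $O$ that contains a face of length $2\Delta$, such that each demand is of one of two kinds:
\begin{itemize}
\item \emph{outer}: both its ends lie in the closure of $O$;
\item \emph{inner}: its geodesics avoid $O$, and both its ends lie on a face outside $O$, called its \emph{home}.
\end{itemize}
At least one demand is inner.
\end{claim}
\begin{proof}
If $G$ is $3$-connected, let $O$ be a face that contains the ends of some demand. The claim follows from (P3), Corollary~\ref{cor:arcs} and Lemma~\ref{lem:foreign}(b).

Otherwise, consider Tutte's decomposition of $G$ along $2$-vertex-cuts into cycles, bonds and $3$-connected graphs~\cite{Tutte}. Since $G$ is simple and has no vertex of degree two, the leaves of the decomposition are $3$-connected. A leaf gives a $2$-vertex-cut $\{a,b\}$ and a component $X$ of $G-\{a,b\}$ with the following property: if $G_X$ is the graph formed by the edges with an end in $X$, then $G_X+ab$ is $3$-connected. A second leaf gives such a set $X'$, disjoint from $X$ and not adjacent to it. Call a demand \emph{internal} to $X$ if it has one end in $X$ and the other in $X\cup\{a,b\}$.

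\medskip\noindent\textsc{Step 1:} \emph{Some demand is internal to $X$, and likewise to $X'$.}
Suppose none is internal to $X$. Then, on any geodesic, the edges of $G_X$ all lie in one subpath. This subpath runs either from an end of the geodesic to $a$ or $b$, or from $a$ to $b$.

As in two-commodity cut packing~\cite{SeyTwo}, consider $h(v)=\dist(v,a)+\dist(v,b)$. This function does not increase along a shortest path towards $a$ or $b$, and it takes its minimum value $\dist(a,b)$ at $a$ and $b$. So the set $\{v\in X:h(v)>\dist(a,b)\}$ crosses each geodesic at most once. By Lemma~\ref{lem:rigid}(c) it is empty.

By Lemma~\ref{lem:edge}, each edge $xy$ of $G_X$ lies on a shortest path to $a$ or $b$. Since $h$ is constant on $G_X$, we get $|\dist(a,x)-\dist(a,y)|=l_{xy}$. Direct each edge of $G_X$ away from $a$. This orientation is acyclic, its only source is $a$, its only sink is $b$, and its directed paths are shortest paths.

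We finish with an argument known from planar lattices~\cite{KR}. By Lemma~\ref{lem:bipolar}, some face of $G_X+ab$ is bounded by $ab$ and a directed $a$--$b$ path. Let $y$ be the first vertex on this path with in-degree at least two in $G_X$; the vertex $b$ is a candidate. Its predecessor $x$ has out-degree at least two in $G_X$, because all degrees in $G_X+ab$ are at least three. So $G_X$ has directed paths from $a$ to $y$ and from $x$ to $b$ that avoid the edge $xy$. They meet, trivially if $x=a$ or $y=b$, and by (P2) otherwise. This gives a second shortest $x$--$y$ path, contrary to Lemma~\ref{lem:edge}.

\medskip\noindent\textsc{Step 2:} \emph{The geodesics of a demand $g$ internal to $X$ lie in $G_X$.}
Otherwise some $g$-geodesic $P$ contains both $a$ and $b$, and so $\Delta>\dist(a,b)$. Let $g'$ be internal to $X'$. It has no end in $X$. In the packing $x^{g'}$, the cuts that separate the ends of $g$ have total weight $\Delta$, and those that separate $a$ from $b$ have total weight at most $\dist(a,b)$. So some cut of $\mathcal C_{g'}$ has a side $S$ that contains an end of $g$ but neither $a$ nor $b$. As $S$ is connected, $S\subseteq X$.

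Some $g'$-geodesic meets $S$, and it does so on an $a$--$b$ subpath. Substituting this subpath into $P$ gives a $g$-geodesic that $S$ crosses at least twice. This contradicts~\eqref{eq:slack}.

\medskip\noindent\textsc{Step 3:} \emph{The choice of $O$.}
Apply (P3) to $G_X+ab$. In every embedding of $G$, the graph $G_X$ has the same facial cycles, and exactly one of its faces is incident with both $a$ and $b$. Call this face $O$. The rest of $G$ lies in $O$, so the other faces of $G_X$ are faces of $G$.

Choose an embedding in which the ends of $g'$ share a face. That face lies in $O$ and has length $2\Delta$. By Step~2, the facial arcs of a demand internal to $X$ lie in $G_X$. They bound a face of $G_X$ other than $O$ in some embedding, and hence in this one. So the demand is inner. If any other demand has an end in $X$, then its other end lies in $O$ in every embedding, and so the first end lies on $\partial O$. Thus all other demands are outer.
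\end{proof}

Fix this embedding. For an inner demand $g=uv$, let $\Lambda_g$ be the face of $U_g$ that contains $O$.

\begin{claim}\label{clm:lens}
The boundary of $\Lambda_g$ consists of two internally disjoint $g$-geodesics.
\end{claim}
\begin{proof}
The graph $U_g$ is a union of $u$--$v$ paths, two of which are internally disjoint. So it is biconnected, and $\partial\Lambda_g$ is a cycle. Apply Lemma~\ref{lem:face} to a face $\Phi\subseteq O$ of length $2\Delta$. We obtain $g$-geodesics $R,R'$ that cover $\partial\Lambda_g$, with
\[
n_S(R)+n_S(R')=n_S(\partial\Phi)\le2\qquad\text{for all }S\in\mathcal C_g.
\]
Suppose some edge $e$ of $R\cup R'$ is not on $\partial\Lambda_g$. By~\eqref{eq:length}, $e\in\delta(S)$ for some $S\in\mathcal C_g$. The dual cycle of $S$ then passes through $\Phi$ and through $e$, which lie on opposite sides of $\partial\Lambda_g$. So $S$ also crosses $\partial\Lambda_g$ at least twice, and $n_S(R)+n_S(R')\ge3$. This contradiction shows that $\partial\Lambda_g=R\cup R'$.
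\end{proof}

Choose an inner demand $g=uv$ for which $\Lambda_g$ contains as many faces of $G$ as possible. Let $L,L'$ be the facial arcs on its home, and let $R,R'$ be the two geodesics that bound $\Lambda_g$. Removing the home and $\Lambda_g$ from the sphere leaves two closed \emph{strips}, which meet only in $u$ and $v$. Name the paths so that one strip lies between $L$ and $R$, and the other between $L'$ and $R'$. A strip may be pinched, or may be a single path.

\begin{claim}\label{clm:extreme}
Every demand has both ends on the home of $g$, or both ends in the closure of $\Lambda_g$.
\end{claim}
\begin{proof}
A demand $f$ that violates this is inner, differs from $g$, and has its home in a strip. Say this is the strip $\Sigma$ between $L$ and $R$. Suppose an $f$-geodesic leaves $\Sigma$. Then it has a subpath whose ends are on $R$ and which otherwise lies outside $\Sigma$. This subpath is a shortest path between two vertices of $R$, so it lies in $U_g$ and avoids $\Lambda_g$. It therefore runs through the other strip from $u$ to $v$, and has length $\Delta$. Then $f=uv$, a contradiction.

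So $U_f\subseteq\Sigma$. The complement of $\Sigma$ is connected, and hence lies in $\Lambda_f$. It contains both $\Lambda_g$ and the home of $g$, contrary to the choice of $g$.
\end{proof}

\begin{claim}\label{clm:exists}
The demand $g$ is two-sided.
\end{claim}
\begin{proof}
We first show that $L$ is equivalent to $R$. Let $S\in\mathcal C_g$ cross $L$ at an edge $e$. We claim that $S$ crosses $R$, and may assume $e\notin R$. By Lemma~\ref{lem:foreign}(b) and Claim~\ref{clm:extreme}, $e$ lies on a geodesic of another demand with both ends in the closure of $\Lambda_g$. This geodesic has a subpath through $e$ with both ends on $R$. The cut $S$ crosses that subpath exactly once, so it separates two vertices of $R$, as claimed. Now $n_S(L)\le2$, and $n_S(L)$ and $n_S(R)$ have the same parity. Hence $n_S(L)\le n_S(R)$, and $L$ is equivalent to $R$.

Next, let $P$ be a $g$-geodesic in the strip between $L$ and $R$, and let $S\in\mathcal C_g$. If $n_S(L)=1$, then $n_S(P)\ge1$ by parity. If $n_S(L)=2$, then the side of $S$ that avoids $u$ and $v$ meets both $L$ and $R$. It is connected, and any path of $G$ from $L$ to $R$ meets $P$. So $n_S(P)\ge2$. Hence $P$ is equivalent to $L$.

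The same argument applies to the other strip. Every $g$-geodesic lies in one of the two strips, so $g$ is two-sided.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:degree}]
By Claims~\ref{clm:twosided} and~\ref{clm:exists}, $G$ is bipartite, its faces are $4$-cycles, and its geodesics have two edges. Draw $G$ in the plane. Among the $4$-cycles that have a vertex strictly inside, choose a cycle $C$ that encloses the fewest faces; the outer cycle is a candidate. Let $v$ be a vertex inside $C$.

If $v$ had two neighbors on $C$, they would be opposite. Then $v$ would split the inside of $C$ into two smaller $4$-cycles. Both would be faces, and $v$ would have degree two. So $v$ has at most one neighbor on $C$. Every $4$-cycle through $v$ therefore lies in the closed disc bounded by $C$, and is a face by the choice of $C$. It follows that $v$ lies in no subgraph $K_{2,3}$. Otherwise two faces would share a path of two edges, and its middle vertex would have degree two.

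Let $e$ be an edge at $v$. Every demand has at least two geodesics, by Corollary~\ref{cor:arcs}. So a demand with a geodesic through $e$ has exactly two, and they bound one of the two faces at $e$. Such a demand is two-sided. By Lemma~\ref{lem:two}, at least three geodesics use $e$. Hence both diagonals $f,f'$ of some face at $e$ are demands. By Claim~\ref{clm:twosided}, $H-f$ and $H-f'$ are bipartite, so any odd cycle of $H$ contains both $f$ and $f'$.

But each demand lies within one side of the bipartition of $G$, and $f,f'$ lie in different sides. So $H$ has no odd cycle, and some cut separates the ends of every demand. This cut crosses each geodesic an odd number of times, hence exactly once. It is clean, contrary to Lemma~\ref{lem:rigid}(c).
\end{proof}

Lemmas~\ref{lem:spindle} and~\ref{lem:degree} together prove Theorem~\ref{thm:main}.

\section{Discussion}\label{sec:discussion}

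By Theorem~\ref{thm:main}, every minimal planar pair other than an odd spindle has a demand $f$ for which $G+f$ is not planar. The conjecture of~\cite{CFW} is thus equivalent to the statement that the bad-$K_4$-pair is the only minimal planar pair with such a demand. Lemmas~\ref{lem:foreign} and~\ref{lem:face} apply to all minimal planar pairs. In particular, in any such pair, a demand whose ends share a face has the smallest distance of all demands, and its facial arcs are geodesics. What is missing is a substitute for facial arcs for the remaining demands.

A second question concerns integrality. Each of the four theorems contained in Theorem~\ref{thm:main} has a version that gives an integral routing when the instance is Eulerian. Our proof works with real lengths and gives only a fractional routing. We do not know whether every Eulerian instance that meets the cut condition, on a cofacial pair without an odd spindle minor, can be routed integrally.

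\end{document}
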